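# A short proof of the Bell–Smoktunowicz bound for extended centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Smoktunowicz proved that if $A$ is a finitely generated prime non-PI algebra with no nonzero locally nilpotent ideal, then its extended centre has transcendence degree at most $\operatorname{GKdim}A-2$. We give a short, elementary proof. It rests on a quadratic lower bound for the growth of a principal ideal that is uniform in the generator. Apart from the basic properties of the Martindale quotient ring, everything needed is proved here, including the required part of the theorems of Bergman and Small–Warfield.

## 1. Introduction

Algebras are associative with $1$. A *frame* of an algebra over a field $F$ is a finite-dimensional generating subspace $V$ containing $1$. For subspaces $X,Y$ we write $XY$ for the span of all products $xy$, and we put $V^0=F$. The Gelfand–Kirillov dimension is $\limsup_n \log(\dim V^n)/\log n$, which does not depend on the frame. The *extended centre* of a prime algebra is the centre of its Martindale ring of quotients.

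**Theorem A** (Bell–Smoktunowicz [2, Theorem 1.1]). *Let $K$ be a field and let $A$ be a finitely generated prime $K$-algebra with extended centre $Z$. If $A$ is not PI and has no nonzero locally nilpotent ideal, then*
$$\operatorname{trdeg}_K Z+2\le \operatorname{GKdim}A .$$

### Previous work

Smith and Zhang [14] proved this for domains. The only proof of the general case known to us is the one in [2]. It quotes Bergman's gap theorem [6, Theorem 2.5] and the Small–Stafford–Warfield theorem [12], and it uses three growth lemmas.

The central estimate there [2, Lemma 2.3] says that if $u\neq0$ lies in a finitely generated prime algebra of GK dimension at least $2$, then $\dim V^nuV^n>Cn^2$ for large $n$. Both $C$ and the meaning of "large" depend on $u$, whereas the application needs an element that varies with $n$. For this reason [2] proves a further estimate for powers of a non-nilpotent element, in three cases. It then splits the proof of the theorem into three more cases, according to the GK dimension of an auxiliary subalgebra.

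### What is new

We remove the dependence on $u$.

**Theorem B.** *Let $B$ be a prime algebra over a field $F$, with a frame $V$. Suppose that $B$ does not embed in a matrix ring over a commutative field. Then there is $c>0$ such that*
$$\dim_F V^{3n}uV^{2n}\ \ge\ cn^2\qquad\text{for all } n\ge 1 \text{ and all nonzero } u\in B .$$

Matrix rings over commutative fields satisfy a standard identity, so the hypothesis holds whenever $B$ is not PI. A related asymptotic bound with an absolute constant, for homogeneous ideals in graded algebras of quadratic growth, appears in [3, Theorem 1.3].

Theorem A follows from Theorem B by one count (§2). There are no cases, no auxiliary subalgebra is analysed, and no non-nilpotent element has to be found. Theorem B comes from two applications of rank–nullity (§3) and the classical fact that $B$ itself grows at least quadratically. That fact, which [2] quotes, is reproved in §4. Section 5 gives two further consequences and is not needed for Theorem A.

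## 2. Theorem B implies Theorem A

We use the following basic properties of the Martindale right ring of quotients $Q\supseteq A$; see [8] or [1, Chapter 2].

* The centre $Z$ of $Q$ is a field containing $K$.
* For each nonzero $q\in Q$ there is a nonzero ideal $J$ of $A$ with $0\ne qJ\subseteq A$.

Put $B=ZA\subseteq Q$. By the second property, every nonzero ideal of $B$ meets $A$ nontrivially, so $B$ is prime. Since $B$ contains the non-PI algebra $A$, it does not embed in a matrix ring over a commutative field. Thus Theorem B applies to the finitely generated $Z$-algebra $B$.

Let $z_1,\dots,z_d\in Z$ be algebraically independent over $K$, where $d\geq 0$. A finite intersection of nonzero ideals of $A$ is nonzero, so there is a nonzero ideal $I$ of $A$ with $z_iI\subseteq A$ for all $i$. Since $I$ is not locally nilpotent, it has a finite subset $X$ such that, for every $n\geq1$, some product $u_n$ of $n$ elements of $X$ is nonzero. Choose a frame $U$ of $A$ containing $X,z_1X,\dots,z_dX$.

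Let $\mu$ be a monomial of degree at most $n$ in $z_1,\dots,z_d$. Attaching the factors of $\mu$ to different factors of $u_n$ shows that $\mu u_n\in U^n$. Hence
$$\mu\,U^{3n}u_nU^{2n}\subseteq U^{6n}.$$
By Theorem B with $F=Z$ and $V=ZU$, the space $U^{3n}u_nU^{2n}$ contains at least $cn^2$ elements $b_j$ that are linearly independent over $Z$. The monomials $\mu$ are linearly independent over $K$, and therefore so are the products $\mu b_j$. As in the final count of [2], we obtain
$$\dim_K U^{6n}\ \ge\ cn^2\binom{n+d}{d}\ \ge\ \frac{c}{d!}\,n^{d+2}\qquad(n\ge1).$$
Thus $\operatorname{GKdim}A\ge d+2$, which proves Theorem A. ∎

If $A$ has no identity, the same proof works with $B=Z+ZA$ and with $U$ a frame of $K+A\subseteq Q$.

## 3. The uniform estimate

In §3 and §4, $B$, $F$ and $V$ are as in Theorem B. Dimensions are over $F$ unless stated otherwise.

We begin with two observations. First,
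$$\dim bV^n\ge n+1\qquad\text{for all nonzero } b\in B. \tag{1}$$
Otherwise $bV^j=bV^{j+1}$ for some $j$, so the right module $bB=bV^j$ is finite-dimensional. It is faithful because $B$ is prime, so $B$ embeds in a matrix ring over $F$, contrary to hypothesis.

Second, if $X'\subseteq X$ are finite-dimensional subspaces of $B$ and $a\in B$, then rank–nullity gives
$$aX'=0\quad\Longrightarrow\quad \dim X\ \ge\ \dim X'+\dim aX. \tag{2}$$

The first lemma counts dimensions along a chain of annihilators. This device is familiar from the study of linear growth; compare [11, Proposition 4].

**Lemma 1.** *If $a,w\in B$ are nonzero and $aV^nw=0$, then $\dim V^nwV^n\ge(n+1)^2$.*

*Proof.* Since $B$ is prime, there is a least $m$ with $aV^mw\neq0$, and $m>n$. Choose $v_1,\dots,v_m\in V$ with $av_1\cdots v_mw\ne0$. For $1\le j\le n$, the element $a_j=av_1\cdots v_{m-j}$ satisfies
$$a_jV^{j-1}w=0,\qquad a_jV^jw\neq0 .$$
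By (1), $\dim a_jV^jwV^n\ge n+1$. So (2) gives
$$\dim V^jwV^n\ \ge\ \dim V^{j-1}wV^n+(n+1).$$
Sum over $j$ and use $\dim wV^n\ge n+1$. ∎

The next statement is the key step.

**Proposition 2.** *For every nonzero $u\in B$ and every $n\ge1$,*
$$\dim V^{3n}uV^{2n}\ \ge\ \min\{(n+1)^2,\ \dim V^n\}.$$

*Proof.* Assume that $\dim V^{3n}uV^{2n}<(n+1)^2$. Choose a nonzero $y\in B$ for which $\dim yV^{2n}$ is as small as possible.

If $w\in V^{2n}u$, then $V^nwV^n\subseteq V^{3n}uV^{2n}$. Lemma 1 therefore shows that $aV^nw\ne0$ for all nonzero $a\in B$ and all nonzero $w\in V^{2n}u$. Given a nonzero $s\in V^n$, apply this first with $a=s$ and $w=u$, and then with $a=y$ and a nonzero $w\in sV^nu\subseteq V^{2n}u$. We obtain
$$yV^nsV^nu\ne0\qquad\text{for all nonzero } s\in V^n. \tag{3}$$

Put $T=V^nuV^{2n}$. We show by induction on $\dim S$ that
$$\dim ST\ge\dim S\qquad\text{for every subspace } S\subseteq V^n .$$
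Taking $S=V^n$ then proves the proposition.

The claim is trivial for $S=0$. If $S\neq0$, then by (3) there is $a\in yV^n$ such that $aSV^nu$ contains some $b\ne0$. We have $aS\subseteq yV^{2n}$ and $bV^{2n}\subseteq aST$. By the choice of $y$,
$$\dim aS\ \le\ \dim yV^{2n}\ \le\ \dim bV^{2n}\ \le\ \dim aST .$$
The subspace $S'=\{s\in S: as=0\}$ is proper in $S$, and $aS'T=0$. By (2) and the induction hypothesis,
$$\dim ST\ \ge\ \dim S'T+\dim aST\ \ge\ \dim S'+\dim aS\ =\ \dim S .$$
This completes the induction. ∎

## 4. The growth of $B$

Theorem B follows at once from Proposition 2 and the next lemma.

**Lemma 3** (Bergman [6, Theorem 2.5]; Small–Warfield [13]). *There is $c$ with $0<c\le1$ such that $\dim V^n\ge cn^2$ for all $n$.*

This is classical, but Lemma 1 allows a quick proof. Step 1 combines Bergman's reduced words with the Morse–Hedlund argument [10]. Step 2 adapts the Borho–Kraft method [4] of measuring an algebra over a subalgebra. Other direct proofs that linear growth forces a polynomial identity are in [7], for domains, and [11], for semiprime algebras.

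*Proof.* **Step 1: we may assume that $B$ has an element transcendental over $F$.**

Order the words in a basis of $V$ by length, and then lexicographically. Call a word *reduced* if its value in $B$ is not a linear combination of values of smaller words. The reduced words of length at most $n$ form a basis of $V^n$, and every factor (consecutive subword) of a reduced word is reduced. By (1) there are infinitely many reduced words. König's lemma therefore gives a right-infinite word $\omega$ all of whose finite factors are reduced.

Let $p(j)$ be the number of distinct factors of $\omega$ of length $j$. Then $p(0)=1$, and $p$ is nondecreasing because each factor extends to the right. If $p$ is strictly increasing, then
$$\dim V^n\ge p(0)+\dots+p(n)\ge n^2/2,$$
and we are done.

Otherwise $p(j)=p(j+1)$ for some $j$, so each factor of length $j$ determines the letter that follows it. Some such factor occurs twice, so $\omega$ is eventually periodic. All powers of the period are reduced, so its value $x\in B$ is transcendental over $F$. Say $x\in V^k$.

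**Step 2: localize at $F[x]\setminus\{0\}$.**

Consider $M=F(x)\otimes_{F[x]}B$. This is a left vector space over $F(x)$, on which $B$ acts linearly from the right. Here $1\otimes b=0$ exactly when $fb=0$ for some nonzero $f\in F[x]$.

Suppose that $M$ is infinite-dimensional over $F(x)$. Let $M_j$ be the $F(x)$-span of $1\otimes V^j$. These finite-dimensional spaces exhaust $M$ and satisfy $M_{j+1}=M_jV$, so they increase strictly. Hence $V^n$ contains elements $b_0,\dots,b_n$ that are left linearly independent over $F[x]$. The $(n+1)^2$ elements $x^ib_j$, with $0\le i,j\le n$, are then linearly independent over $F$ and lie in $V^{(k+1)n}$.

Suppose instead that $M$ is finite-dimensional over $F(x)$. Since $B$ does not embed in a matrix ring over $F(x)$, there is a nonzero $w\in B$ with $Mw=0$. Each element of $Bw$ is then killed on the left by a nonzero element of $F[x]$. Multiplying these polynomials over a basis of $V^nw$ gives a nonzero $a\in F[x]$ with $aV^nw=0$. By Lemma 1, $\dim V^nwV^n\ge(n+1)^2$ for every $n$.

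In either case there is an integer $\ell\ge1$ with $\dim V^{\ell n}\ge(n+1)^2$ for all $n\ge0$. Hence $\dim V^n\ge(\lfloor n/\ell\rfloor+1)^2\ge n^2/\ell^2$. ∎

This completes the proofs of Theorems B and A.

## 5. Two further consequences

In this section only, we quote two standard results.

* Every frame $V$ of a finitely generated algebra of GK dimension at least $2$ satisfies $\dim V^n\ge n^2/2$ [6, proof of Theorem 2.5].
* The classical Krull dimension of a finitely generated prime PI algebra equals its GK dimension ([9]; see [6, Chapter 10]).

By the first result, Lemma 3 and Proposition 2, we may always take $c=1/2$ in Theorem B.

**Corollary 4.** *Let $A$ be a $K$-algebra with a frame $U$ such that $\dim_K U^n\le Cn^2$ for all $n\geq 1$.*

1. *If $A$ is prime and not PI, then its extended centre $Z$ satisfies $[Z:K]\le 50C$.*
2. *Every chain of prime ideals of $A$ has length at most $50C+2$.*

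*Proof.* For part 1, let $z_1,\dots,z_r\in Z$ be linearly independent over $K$. Choose a nonzero $u\in A$ and an integer $p$ with $z_iu\in U^p$ for all $i$. The space $U^{3n}uU^{2n}$ contains at least $n^2/2$ elements linearly independent over $Z$. Their products with the $z_i$ lie in $U^{5n+p}$ and are linearly independent over $K$. Thus $rn^2/2\le C(5n+p)^2$ for all $n$, and so $r\le50C$.

For part 2, let $P_0\subsetneq\dots\subsetneq P_m$ be prime ideals. The indices $i<m$ for which $A/P_i$ is not PI form an initial segment $0,\dots,r-1$. For these $i$, choose $u_i\in P_{i+1}\setminus P_i$, all lying in some $U^p$. Theorem B, applied to the image of $u_i$ in $A/P_i$, gives
$$\dim(U^{5n+p}\cap P_{i+1})-\dim(U^{5n+p}\cap P_i)\ \ge\ n^2/2 .$$
Summing over $i$ gives $r\le50C$ as before. If $r<m$, then $A/P_r$ is a prime PI algebra of GK dimension at most $2$, so $m-r\le2$. ∎

Part 1 strengthens [2, Theorem 1.3], which states that $Z$ is algebraic over $K$, and supplies the finiteness announced in the abstract of [2]. For earlier results on primes in graded algebras of quadratic growth, see [3] and [5].
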